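\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{\mathsf{N}}
\newcommand{\PD}{\mathsf{D}}

\title{A short proof of epsilon-regularity for one-phase Bernoulli problems with discontinuous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Ferreri and Velichkov proved that a flat minimizer of the one-phase Bernoulli functional, with a weight that jumps across a $C^{1,\alpha}$ interface, has a $C^{1,\beta}$ free boundary tangent to the interface. We give a short proof of this theorem. It rests on the Poisson formula in a ball and on a comparison principle obtained by completing a square in the energy. From the theory of free boundaries we borrow only the fact that minimizers are continuous, and harmonic where they are positive.

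\medskip
\noindent{\footnotesize\textbf{AMS-Subject Classification} 35R35.}

\tableofcontents

\section{Introduction}

This note concerns the free boundaries of the minimizers of
\begin{equation}\label{e:J}
J_Q(u)=\int_{B_1}\big(|\nabla u|^2+Q(x)1_{\{u>0\}}\big)\,dx,\qquad B_1\subset\R^N,
\end{equation}
when the weight has a jump:
\begin{equation}\label{e:Q}
Q=Q_1\,1_E+Q_2\,1_{\R^N\setminus E}.
\end{equation}
Here $E$ is a set with $C^{1,\alpha}$ boundary, and $Q_1,Q_2\in C^{0,\alpha}$ lie between two positive constants. By a \emph{minimizer} we always mean a nonnegative $u\in H^1(B_1)$ such that $J_Q(u)\le J_Q(v)$ whenever $v-u\in H^1_0(B_1)$. We give a new proof of the main result of Ferreri and Velichkov \cite{FV}, in the following form.

\begin{theorem}[Epsilon-regularity]\label{t:main}
Let $N\ge2$, $\alpha\in(0,1]$ and $0<\underline\gamma\le\overline\gamma$. Let $Q$ be as in \eqref{e:Q}, with $0\in\partial E$ and $Q_1(0)<Q_2(0)$, and let $\nu$ be the interior unit normal to $E$ at $0$. There are $\eps,\beta>0$, depending only on $N,\alpha,Q_1,Q_2,E,\underline\gamma,\overline\gamma$, with the following property.

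Let $u$ be a minimizer of $J_Q$ such that $0\in\partial\{u>0\}$ and, for some $\gamma\in[\underline\gamma,\overline\gamma]$,
\begin{equation}\label{e:flat0}
\gamma(x\cdot\nu-\eps)^+\le u(x)\le\gamma(x\cdot\nu+\eps)^+\quad\text{in }B_1.
\end{equation}
Then, near $0$, the free boundary $\partial\{u>0\}$ is a $C^{1,\beta}$ graph in the direction $\nu$. This graph is tangent to $\partial E$ at $0$ and at every other point that they share.
\end{theorem}

\begin{remark}[On the statement in \cite{FV}]
Theorem 1.1 of \cite{FV} is the case $1-\delta\le Q_1\le1$, $2\le Q_2\le2+\delta$, $\underline\gamma=1-\delta$, $\overline\gamma=2+\delta$. In \cite{FV} it is followed by an estimate of the singular set, through Weiss' monotonicity formula and dimension reduction. We have nothing to add to that step and do not repeat it.
\end{remark}

\subsection*{Outline of the proof and plan of the paper}

The proof in \cite{FV} straightens $\partial E$, which produces an operator with H\"older coefficients. It then shows that locally either $\{u>0\}\subset E$ or $\{u>0\}\supset E$. The first constrained problem had been solved by Chang-Lara and Savin \cite{CLS}, and the second occupies most of \cite{FV}; see \cite{CF,FKP} for later applications of both. Each of them requires a viscosity formulation, a partial Harnack inequality, the regularity theory for the Signorini problem \cite{AtC}, and a gluing with the interior theory of \cite{D,DFS}. We know of no other proof.

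None of these ingredients is used here. They are replaced by three observations.
\begin{itemize}
\item[(i)] \emph{Compactness up to the free boundary is not needed.} The normalized deviations of flat minimizers from a plane are harmonic in the interior, so they converge to some $w$ in the open half-ball. We compare the minimizers directly with Poisson integrals of $w$.
\item[(ii)] \emph{Differentiability of $w$ at one point is enough.} Indeed, the radius at which the flatness improves may be allowed to depend on $w$. The differentiability follows from two bounds on the Poisson kernel.
\item[(iii)] \emph{One improvement of flatness covers all free boundary points.} We let the interface pass anywhere in the ball, or miss it, and treat its deviation from a plane as an error term. There is no change of variables and no gluing.
\end{itemize}

Several ideas come from earlier work. The linearization by contradiction is De Silva's \cite{D}. That a Signorini problem appears in the limit was observed in \cite{CLS}, and in the present setting in \cite{FV}. Lemma \ref{l:comp} is a calibration argument of classical type, and close statements are in De Silva and Savin \cite[Section 4.1]{DS}. Trading equicontinuity for a comparison principle is in the spirit of Barles and Perthame \cite{BP}. The singular function in Lemma \ref{l:trap} is the usual Phragm\'en--Lindel\"of device. The monotone slope $m(r)$ in Lemma \ref{l:pinch} comes from Caffarelli's lemma on linear behavior at the boundary \cite[Lemma 11.17]{CS}.

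Section \ref{s:prelim} contains the comparison principle and the bounds on Poisson integrals. Section \ref{s:iof} proves the improvement of flatness, and Section \ref{s:proof} iterates it.

\section{Preliminaries}\label{s:prelim}

In this section and the next, $Q$ is any measurable function between two positive constants. We use one result of Alt and Caffarelli \cite[Sections 2 and 3]{AC}: \emph{for such $Q$, every minimizer of $J_Q$ is continuous in $B_1$ and harmonic in $\{u>0\}$.} Apart from this, minimality enters only through the following lemma.

\begin{lemma}[Comparison]\label{l:comp}
Let $u$ be a minimizer of $J_Q$, let $D\Subset B_1$ be a ball, and let $\varphi\in C^2(\overline D)$.
\begin{itemize}
\item[\rm(i)] If $\Delta\varphi<0$ in $D$, $u\le\varphi^+$ on $\partial D$, and $|\nabla\varphi|^2\le Q$ in $D\cap\{\varphi\le0<u\}$, then $u\le\varphi^+$ in $D$.
\item[\rm(ii)] If $\Delta\varphi>0$ in $D$, $u\ge\varphi^+$ on $\partial D$, and $|\nabla\varphi|^2\ge Q$ in $D\cap\{u=0<\varphi\}$, then $u\ge\varphi^+$ in $D$.
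\end{itemize}
\end{lemma}

\begin{proof}
Every nonnegative $v\in H^1(D)$ satisfies, almost everywhere,
\[
|\nabla v|^2+Q1_{\{v>0\}}=|\nabla(v-\varphi)|^2\,1_{\{v>0\}}+\big(Q-|\nabla\varphi|^2\big)1_{\{v>0\}}+2\nabla\varphi\cdot\nabla v.
\]
In $D$ take $v=\min\{u,\varphi^+\}$ in case (i) and $v=\max\{u,\varphi^+\}$ in case (ii), and set $v=u$ outside $D$. Then $u-v\in H^1_0(D)$. The first term on the right is no larger for $v$ than for $u$, since it vanishes a.e.\ on $\{v\ne u\}$. Hence, integrating by parts,
\[
0\ge J_Q(u)-J_Q(v)\ge\int_D\big(Q-|\nabla\varphi|^2\big)\big(1_{\{u>0\}}-1_{\{v>0\}}\big)+2\int_D(v-u)\Delta\varphi.
\]
In both cases the two integrands are nonnegative, and the second is positive wherever $v\neq u$. Thus $v=u$.
\end{proof}

We write $x=(x',x_N)$. For a ball $B$ centered on $\{x_N=0\}$, we set
\[
B^+=B\cap\{x_N>0\},\qquad B'=B\cap\{x_N=0\},\qquad S^+=\partial B\cap\{x_N>0\},
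\]
and denote by $\frac12B$ the concentric ball of half the radius. Given a bounded continuous $f$ on $S^+$, let $\PN_Bf$ and $\PD_Bf$ be the Poisson integrals in $B$ of its even and odd extensions in $x_N$. Both are bounded and harmonic in $B$, and tend to $f$ at every point of $S^+$. On $B'$ we have $\partial_N\PN_Bf=0$ and $\PD_Bf=0$. The value of $\PN_Bf$ at the center is the mean $\fint_{S^+}f$.

For $B=B_r$ we write $S_r^+$, $\PN_r$, $\PD_r$. If $f\ge0$, then, with dimensional constants $c,C>0$,
\begin{align}
|\PD_rf|\le\PN_rf&\le C\fint_{S_r^+}f&&\text{in }B_{r/2},\label{e:P1}\\
\PD_rf(x)&\ge\frac{c\,x_N}{r^2}\fint_{S_r^+}y_Nf(y)&&\text{for }x\in B_{r/2}^+.\label{e:P2}
\end{align}
Both are read off the Poisson kernel. For \eqref{e:P2}, put $\bar y=(y',-y_N)$ and note that the identity $|x-\bar y|^2-|x-y|^2=4x_Ny_N$ gives $|x-y|^{-N}-|x-\bar y|^{-N}\ge c\,x_Ny_Nr^{-N-2}$.

\section{Improvement of flatness}\label{s:iof}

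Given $p\in\R^N$, we call $u$ \emph{$(p,\eps)$-flat in $B_r(y)$} if
\[
\big(p\cdot(x-y)-\eps r\big)^+\le u(x)\le\big(p\cdot(x-y)+\eps r\big)^+\quad\text{for }x\in B_r(y).
\]
We consider weights for which $\sqrt Q$ jumps, up to an error $\sigma$, between two values $q_1<q_2$ across a hyperplane $\{L=0\}$. Precisely, $L$ is affine with $|\nabla L|=1$, and in $B_1$
\begin{equation}\label{e:jump}
q_1-\sigma\le\sqrt Q\le q_2+\sigma,\qquad
\sqrt Q\le q_1+\sigma\ \text{ on }\{L>\sigma\},\qquad
\sqrt Q\ge q_2-\sigma\ \text{ on }\{L<-\sigma\}.
\end{equation}
Nothing is assumed on $L(0)$.

\begin{proposition}\label{p:iof}
For every $\kappa\in(0,1)$ there is $\theta=\theta(N,\kappa)\in(0,1/2)$ such that the following holds. Let $0<\eps\le\theta$ and let $Q$ satisfy \eqref{e:jump} with $\sigma=\theta\eps$. Let $u$ be a minimizer of $J_Q$ which is $(p,\eps)$-flat in $B_1$, with $0\in\partial\{u>0\}$, and assume that
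\begin{equation}\label{e:kappa}
q_2-q_1\ge\kappa,\qquad\kappa\le|p|\le1/\kappa,\qquad\nabla L\cdot p\ge|p|/2.
\end{equation}
Then:
\begin{itemize}
\item[\rm(i)] $u$ is $(\tilde p,\eps/2)$-flat in $B_\rho$, for some $\rho\in[\theta,1/2]$ and some $\tilde p$ with $|\tilde p-p|\le\eps/\theta$;
\item[\rm(ii)] if $L(0)=0$, then $\big|\nabla L-p/|p|\big|\le\eps/\theta$.
\end{itemize}
\end{proposition}

The proof is by contradiction and takes the rest of this section.

\subsection{Compactness}

Suppose that, for every $k\ge3$, the statement with $\theta=1/k$ fails for some $u_k,Q_k,p_k,\eps_k,q_{1,k},q_{2,k},L_k$. Then $\eps_k\to0$ and $\sigma_k=\eps_k/k$. After a rotation, $p_k=\gamma_ke_N$ with $\kappa\le\gamma_k\le1/\kappa$. We pass to subsequences without relabeling.

Set $w_k=(u_k-\gamma_kx_N)/\eps_k$. The flatness says that, in $B_1$,
\begin{equation}\label{e:wk}
w_k\ge-1,\qquad w_k\le1\ \text{ on }\{u_k>0\},\qquad
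\{\gamma_kx_N>\eps_k\}\subset\{u_k>0\}\subset\{\gamma_kx_N>-\eps_k\}.
\end{equation}
On each compact subset of $B_1^+$, the $w_k$ are eventually harmonic and bounded by $1$. So we may assume that they converge locally uniformly in $B_1^+$ to a bounded harmonic function $w$. We may also assume that the limits
\[
\lambda_i=\lim_{k\to\infty}\frac{q_{i,k}-\gamma_k}{\eps_k}\in[-\infty,+\infty],\qquad i=1,2,
\]
exist. Since $q_{2,k}-q_{1,k}\ge\kappa$, we have $\lambda_1\le\lambda_2$ and
\begin{equation}\label{e:lambda}
\lambda_1=-\infty\quad\text{or}\quad\lambda_2=+\infty.
\end{equation}
Finally, as $\partial_NL_k\ge1/2$, we can write
\begin{equation}\label{e:Lk}
L_k=c_k\Big(\frac{\gamma_kx_N}{\eps_k}+\psi_k\Big),\qquad\frac{\kappa\eps_k}2\le c_k\le\frac{\eps_k}\kappa,
\end{equation}
where $\psi_k$ is an affine function of $x'$. Note that $\sigma_k/c_k\to0$. We may assume that one of the following occurs.
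\begin{itemize}
\item[(A)] The $\psi_k$ converge to an affine function $\psi$.
\item[(B)] $\|\psi_k\|_{L^\infty(B_1)}\to\infty$, and $\psi_k/\|\psi_k\|_{L^\infty(B_1)}$ converges to an affine function $\chi\not\equiv0$. Then $\psi_k\to\psi:=\pm\infty$ locally uniformly on $\{\pm\chi>0\}$.
\end{itemize}
A ball $B\Subset B_1$ centered on $\{x_N=0\}$ is called \emph{admissible} if we are in case (A), or if we are in case (B) and $\chi$ does not vanish on $B'$.

\subsection{Limit problem}

Formally, on $B_1'$ one has $\partial_Nw=\lambda_1$ where $w<\psi$, and $\partial_Nw=\lambda_2$ where $w>\psi$. We never need to give a meaning to this, and work with barriers instead.

Let $B$ be admissible, and let $h$ be a bounded harmonic function in $B$ that tends to $w$ at every point of $S^+$. We call $h$
\begin{itemize}
\item an \emph{upper barrier} if $\partial_Nh\le\lambda_2$ on $B'$ and $\partial_Nh\le\lambda_1$ on $B'\cap\{h<\psi\}$;
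\item a \emph{lower barrier} if $\partial_Nh\ge\lambda_1$ on $B'$ and $\partial_Nh\ge\lambda_2$ on $B'\cap\{h>\psi\}$.
\end{itemize}

\begin{lemma}\label{l:trap}
Let $B$ be admissible and $\eta>0$. For all large $k$ we have, in $\frac12B$,
\begin{align*}
u_k&\le\big(\gamma_kx_N+\eps_k(h+\eta)\big)^+&&\text{if $h$ is an upper barrier in $B$,}\\
u_k&\ge\big(\gamma_kx_N+\eps_k(h-\eta)\big)^+&&\text{if $h$ is a lower barrier in $B$.}
\end{align*}
In particular, letting $k\to\infty$ and then $\eta\to0$,
\begin{equation}\label{e:trap}
\text{in $(\tfrac12B)^+$, $w$ lies below every upper barrier and above every lower barrier.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_0$ be the Poisson integral in $B$ of $|y_N|^{-1/2}$, which is integrable on $\partial B$. It is positive, even in $x_N$, and tends to $+\infty$ at the equator $\partial B\cap\{x_N=0\}$. The function $\phi=\phi_0+3-x_N-x_N^2$ satisfies
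\[
\phi\ge1\quad\text{and}\quad\Delta\phi=-2\quad\text{in }B,\qquad\partial_N\phi=-1\quad\text{on }B'.
\]
Fix $t>0$ such that $t\phi\le\eta$ in $\frac12B$. Let $h$ be an upper barrier, and set
\[
g=h+t\phi,\qquad\varphi_k=\gamma_kx_N+\eps_kg.
\]
Then $\Delta\varphi_k<0$. It suffices to check the other two hypotheses of Lemma \ref{l:comp}(i) in some ball $D\supset\frac12B$.

\smallskip\noindent\emph{Boundary values.} The function $g$ tends to $+\infty$ at the equator, $g\ge h+t$, and $h$ tends to $w$ on $S^+$. Hence we can choose first $\tau>0$ small, and then a concentric ball $D$ with $\frac12B\subset D\Subset B$ and radius close to that of $B$, so that
\[
g\ge1\ \text{ on }\partial D\cap\{|x_N|\le\tau\},\qquad g\ge w+t/2\ \text{ on }\partial D\cap\{x_N\ge\tau\}.
\]
By \eqref{e:wk} and the interior convergence, for large $k$ we have $w_k\le g$ on $\partial D\cap\{u_k>0\}$. That is, $u_k\le\varphi_k^+$ on $\partial D$.

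\smallskip\noindent\emph{Slope.} Suppose that, for infinitely many $k$, there is $x_k\in D\cap\{\varphi_k\le0<u_k\}$ with $|\nabla\varphi_k(x_k)|^2>Q_k(x_k)$. By \eqref{e:wk},
\begin{equation}\label{e:xk}
-1<\gamma_k(x_k)_N/\eps_k\le-g(x_k),
\end{equation}
so we may assume that $x_k\to x_0\in B'$. Since $|\nabla\varphi_k|=\gamma_k+\eps_k\partial_Ng+O(\eps_k^2)$ in $D$, we get
\begin{equation}\label{e:slope}
\limsup_{k\to\infty}\frac{\sqrt{Q_k(x_k)}-\gamma_k}{\eps_k}\le\partial_Ng(x_0)<\partial_Nh(x_0).
\end{equation}
As $\sqrt{Q_k}\ge q_{1,k}-\sigma_k$, this gives $\lambda_1<\partial_Nh(x_0)$. Since $h$ is an upper barrier, it follows that $h(x_0)\ge\psi(x_0)$. Then, by \eqref{e:Lk} and \eqref{e:xk},
\[
L_k(x_k)/c_k\le\psi_k(x_k)-g(x_k)\longrightarrow\psi(x_0)-g(x_0)\le-t.
\]
So for large $k$ we have $L_k(x_k)<-\sigma_k$, and therefore $\sqrt{Q_k(x_k)}\ge q_{2,k}-\sigma_k$. Now \eqref{e:slope} gives $\lambda_2<\partial_Nh(x_0)$, a contradiction.

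\smallskip\noindent\emph{Lower barriers.} Take $g=h-t\phi$, so that $\Delta\varphi_k>0$, and use Lemma \ref{l:comp}(ii). Choose $\tau$ and $D$ so that, on $\partial D$, $g\le-1$ where $|x_N|\le\tau$ and $g\le w-t/2$ where $x_N\ge\tau$. For large $k$ we also have $\varphi_k<0$ on $\partial D\cap\{x_N\le-\tau\}$, so $\varphi_k^+\le u_k$ on $\partial D$. If $|\nabla\varphi_k|^2<Q_k$ at points $x_k\in D\cap\{u_k=0<\varphi_k\}$, then $-g(x_k)<\gamma_k(x_k)_N/\eps_k\le1$, and we may assume that $x_k\to x_0\in B'$. As above we find in turn $\lambda_2>\partial_Nh(x_0)$, then $h(x_0)\le\psi(x_0)$, then $L_k(x_k)>\sigma_k$ for large $k$, and finally $\lambda_1>\partial_Nh(x_0)$, a contradiction.
\end{proof}

The next lemma is linear. Its proof uses only that $w$ is bounded and continuous in $B_1^+$, that $\lambda_1\le\lambda_2$, and \eqref{e:lambda} and \eqref{e:trap}.

\begin{lemma}\label{l:pinch}
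\begin{itemize}
\item[\rm(i)] In case {\rm(B)}, $\chi(0)\ne0$.
\item[\rm(ii)] For every $\eta>0$ there are an admissible ball $B_r$, an upper barrier $h^+$ and a lower barrier $h^-$ in $B_r$, a radius $\rho\in(0,r/2]$ and an affine function $\ell$ such that
\[
|h^\pm-\ell|\le\eta\rho\quad\text{in }B_\rho.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If one function is both an upper and a lower barrier in some $B_r$, then (ii) follows from its Taylor expansion at $0$.

For an admissible ball $B$ and $\mu\in\R$, let
\[
h_\mu=\mu x_N+\PN_B(w-\mu x_N).
\]
This function tends to $w$ on $S^+$, and $\partial_Nh_\mu=\mu$ on $B'$. Its value at the center is $\fint_{S^+}w-\mu\fint_{S^+}x_N$, which tends to $\mp\infty$ as $\mu\to\pm\infty$. Since $w$ is bounded, \eqref{e:trap} shows that
\begin{equation}\label{e:finite}
\text{$h_\mu$ is not an upper barrier for all $\mu\in\R$, nor a lower barrier for all $\mu\in\R$.}
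\end{equation}

\medskip\noindent\textbf{Step 1. Case (B).} If $\psi=+\infty$ on $B'$, then $h_\mu$ is an upper barrier for $\mu\le\lambda_1$ and a lower barrier for $\mu\ge\lambda_1$. By \eqref{e:finite}, $\lambda_1$ is finite, and $h_{\lambda_1}$ is both. If $\psi=-\infty$ on $B'$, the same holds with $\lambda_2$. If $\chi(0)$ were zero, balls of both kinds would exist, against \eqref{e:lambda}. This proves (i). Small balls centered at $0$ are then admissible, and (ii) follows.

\medskip\noindent\textbf{Step 2. Case (A): reductions.} The problem is invariant under two operations. We may subtract an affine function $b(x')+\mu x_N$ from $w$ and the barriers, subtracting at the same time $b$ from $\psi$ and $\mu$ from $\lambda_1,\lambda_2$. We may also replace $(w,\psi,\lambda_1,\lambda_2)$ by $(-w,-\psi,-\lambda_2,-\lambda_1)$, which changes the sign of the barriers and exchanges their types. By \eqref{e:lambda}, we may thus assume that $\psi=0$ and $\lambda_1=-\infty$. The barrier conditions become
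\[
\text{upper: }\ h\ge0\text{ and }\partial_Nh\le\lambda_2\text{ on }B';\qquad
\text{lower: }\ \partial_Nh\ge\lambda_2\text{ on }B'\cap\{h>0\}.
\]
In particular, $\PD_rw$ is a lower barrier for every $r<1$. If $\lambda_2=+\infty$, it is also an upper barrier, and we are done. The value $\lambda_2=-\infty$ is excluded by \eqref{e:finite}. So, after subtracting $\lambda_2x_N$, we may assume that $\lambda_2=0$.

Now $\PN_rw$ is a lower barrier too. If $\fint_{S_r^+}w>0$ for some $r$, then $w\ge\PN_rw>0$ near the origin. For small $s$ the function $\PN_sw$ is then positive, hence a barrier of both types, and we are done again. We are left with the case
\begin{equation}\label{e:contact}
\fint_{S_r^+}w\le0\quad\text{for every }r\in(0,1).
\end{equation}

\medskip\noindent\textbf{Step 3. Case (A): contact at the origin.} In this step $C$ may depend on $w$, but not on $r$. In $B_{1/4}^+$ we have $w\ge\PD_{1/2}w\ge-Cx_N$. For $r\le1/4$ set
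\[
m(r)=\inf_{B_r^+}\frac w{x_N}\ge-C,\qquad v_r=w-m(r)x_N,\qquad A(r)=\fint_{S_r^+}v_r.
\]
Since $v_r\ge0$ on $S_r^+$, \eqref{e:contact} gives $m(r)\le0$ and $A(r)\le Cr$. Consequently
\[
h_r^+=m(r)x_N+\PN_rv_r\qquad\text{and}\qquad h_r^-=m(r)x_N+\PD_rv_r=\PD_rw
\]
are an upper and a lower barrier in $B_r$. By \eqref{e:P1},
\[
|h_r^\pm-m(r)x_N|\le CA(r)\quad\text{in }B_{r/2}.
\]
So (ii) holds with $\rho=r/2$, $\ell=m(r)x_N$ and $r$ small, once we show that $A(r)=o(r)$.

The upper barrier gives $w\le h_r^+\le Cr$ in $B_{r/2}^+$. Applying this with $4r$ in place of $r$, we get
\[
0\le v_r\le Cr\quad\text{on }S_r^+,\qquad r\le1/16.
\]
The lower barrier gives $w\ge h_r^-$ in $B_{r/2}^+$. Dividing by $x_N$ and using \eqref{e:P2}, we get
\[
\frac c{r^2}\fint_{S_r^+}y_Nv_r\le m(r/2)-m(r).
\]
Splitting $S_r^+$ at the height $y_N=\tau r$, for any $\tau\in(0,1)$, we conclude that
\[
\frac{A(r)}r\le C\tau+\frac C\tau\big(m(r/2)-m(r)\big).
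\]
Since $m$ is monotone and bounded, $m(r/2)-m(r)\to0$ as $r\to0$. As $\tau$ is arbitrary, $A(r)=o(r)$.
\end{proof}

\subsection{Improvement}

\begin{proof}[Proof of Proposition \ref{p:iof}]
Take $h^\pm$, $\rho$ and $\ell$ from Lemma \ref{l:pinch} with $\eta=1/8$. By Lemma \ref{l:trap}, for large $k$,
\[
\big(\gamma_kx_N+\eps_k(\ell-\rho/4)\big)^+\le u_k\le\big(\gamma_kx_N+\eps_k(\ell+\rho/4)\big)^+\quad\text{in }B_\rho.
\]
Since $0\in\partial\{u_k>0\}$, this forces $|\ell(0)|\le\rho/4$. Hence $u_k$ is $(p_k+\eps_k\nabla\ell,\eps_k/2)$-flat in $B_\rho$. As $\rho$ and $\ell$ do not depend on $k$, conclusion (i) holds with $\theta=1/k$ for large $k$.

Suppose that $L_k(0)=0$, and so $\psi_k(0)=0$, for infinitely many $k$. In case (B) we would get $\chi(0)=0$, against Lemma \ref{l:pinch}(i). So we are in case (A), and $|\nabla_{x'}L_k|=c_k|\nabla\psi_k|\le C\eps_k$ by \eqref{e:Lk}. Since $\nabla L_k$ is a unit vector with $\partial_NL_k>0$, we get $|\nabla L_k-e_N|\le C\eps_k$. Thus (ii) also holds for large $k$, which contradicts the choice of the sequence.
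\end{proof}

\section{Regularity of the free boundary. Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\Gamma=\partial\{u>0\}\cap B_1$, and choose coordinates in which $\nu=e_N$. In this section the constants depend only on the data listed in the theorem.

\medskip\noindent\textbf{Step 1. The weight at small scales.} Fix $\kappa,R\in(0,1)$ so that $2\kappa\le\underline\gamma\le\overline\gamma\le1/(2\kappa)$ and, in $B_R$,
\[
\sqrt{Q_2}-\sqrt{Q_1}\ge\kappa,\qquad E\setminus\partial E=\{x_N>\zeta(x')\},\qquad\partial E=\{x_N=\zeta(x')\},
\]
where $\zeta\in C^{1,\alpha}$ and $|\nabla\zeta|\le1/10$. For $y\in B_{R/2}$, let $\nu_y$ be the upward unit normal to the graph of $\zeta$ at $\hat y=(y',\zeta(y'))$.

For $r\le R/2$, the function $u(y+rx)/r$ is a minimizer for the weight $Q(y+rx)$. By the regularity of $Q_1$, $Q_2$ and $\zeta$, this weight satisfies \eqref{e:jump} with
\[
q_i=\sqrt{Q_i(y)},\qquad L(x)=\nu_y\cdot\Big(x+\frac{y-\hat y}r\Big),
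\]
and any $\sigma\ge C_0r^\alpha$, where $C_0$ does not depend on $y$ or $r$. Moreover, \eqref{e:kappa} holds whenever $|p-\gamma e_N|\le\kappa/4$.

\medskip\noindent\textbf{Step 2. Iteration.} Let $\theta$ be given by Proposition \ref{p:iof}. Choose, in this order, $\beta\in(0,\alpha]$, $\eps_0\in(0,\theta]$, $r_0\in(0,R/2]$ and $\eps$ so that
\[
\theta^\beta\ge\frac12,\qquad\frac{\eps_0}{\theta(1-2^{-\beta})}\le\frac\kappa4,\qquad C_0r_0^\alpha\le\theta\eps_0,\qquad\eps=\kappa\eps_0r_0.
\]
Fix $y\in\Gamma\cap B_{r_0}$. By \eqref{e:flat0} we have $|y_N|\le\eps$, so $u$ is $(p_0,\eps_0)$-flat in $B_{r_0}(y)$ with $p_0=\gamma e_N$. We construct radii $r_j$ and vectors $p_j$ such that $u$ is $(p_j,\eps_j)$-flat in $B_{r_j}(y)$, where $\eps_j=\eps_0(r_j/r_0)^\beta$, and
\[
\theta\le r_{j+1}/r_j\le1/2,\qquad|p_{j+1}-p_j|\le\eps_j/\theta.
\]
Suppose that this has been done up to the index $j$. Since $\eps_i\le2^{-i\beta}\eps_0$ for $i\le j$, we have $|p_j-p_0|\le\kappa/4$. Since $\beta\le\alpha$, we have $C_0r_j^\alpha\le\theta\eps_j$. So Proposition \ref{p:iof} applies to $u(y+r_jx)/r_j$. It gives $r_{j+1}=\rho r_j$ and $p_{j+1}$, with flatness $\eps_j/2\le\rho^\beta\eps_j=\eps_{j+1}$. This completes the induction.

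The $p_j$ converge to a vector $P_y$, with $|P_y-p_j|\le C\eps_j$ and $|P_y-\gamma e_N|\le\kappa/4\le\gamma/8$. Using the flatness in $B_{r_j}(y)$ when $r_{j+1}\le|x-y|<r_j$, we obtain
\begin{equation}\label{e:exp}
\big(P_y\cdot(x-y)-C|x-y|^{1+\beta}\big)^+\le u(x)\le\big(P_y\cdot(x-y)+C|x-y|^{1+\beta}\big)^+\quad\text{in }B_{r_0}(y).
\end{equation}
If $y\in\partial E$, then $L(0)=0$ at every step, and Proposition \ref{p:iof}(ii) gives in the limit
\begin{equation}\label{e:tangent}
P_y/|P_y|=\nu_y.
\end{equation}

\medskip\noindent\textbf{Step 3. Conclusion.} Let $y,z\in\Gamma$ be distinct points close to $0$, and let $d=|y-z|$. We claim that
\begin{equation}\label{e:two}
|P_y\cdot(z-y)|\le Cd^{1+\beta},\qquad|P_y-P_z|\le Cd^\beta.
\end{equation}
The first bound follows from \eqref{e:exp}, because $z\in\partial\{u>0\}$. For the second, \eqref{e:exp} shows that $u>0$ in $B_d(y+3de_N)$ when $d$ is small. In this ball both $P_y\cdot(x-y)$ and $P_z\cdot(x-z)$ are therefore within $Cd^{1+\beta}$ of $u$, and so their gradients differ by at most $Cd^\beta$.

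Consider the cylinder $\{|x'|<s,\ |x_N|<s\}$ with $s$ small. By \eqref{e:exp} at the origin, $u$ is positive on its top and vanishes near its bottom, so every vertical segment of the cylinder meets $\Gamma$. The first bound in \eqref{e:two}, together with $|P_y-\gamma e_N|\le\gamma/8$, gives $|z_N-y_N|\le|z'-y'|$ for all points $y,z$ of $\Gamma$ in the cylinder. Hence, in the cylinder, $\Gamma$ is the graph of a Lipschitz function $F$.

By \eqref{e:two}, $F$ is differentiable, with $\nabla F(y')=-P_y'/(P_y)_N$, and $\nabla F$ is $\beta$-H\"older continuous. By \eqref{e:tangent}, the graph is tangent to $\partial E$ at all common points, and in particular at $0$. Theorem \ref{t:main} is proved.\qed

\begin{remark}[On the exponent]
As in \cite[Theorem 1.1]{FV}, the exponent $\beta$ above is not specified. To reach every $\beta<1/2$ with $\beta\le\alpha$, it suffices to quote the theorem of Athanasopoulos and Caffarelli \cite{AtC} that solutions of the Signorini problem with zero obstacle are locally $C^{1,1/2}$ up to $B_1'$.

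Only Step 3 of Lemma \ref{l:pinch} is affected, since elsewhere the error is $O(\rho^2)$. In that step, $w$ extends continuously to $B_1'$, by the lemma applied at each point of $B_1'$. By \eqref{e:trap} with the barriers $\PD_Bw$ and $\PN_Bw$, it is nonnegative on $B_1'$, and its even extension is superharmonic in $B_1$ and harmonic outside $B_1'\cap\{w=0\}$. So $w$ solves the Signorini problem, and $w(0)=0$ by \eqref{e:contact}. Thus $w=ax_N+O(|x|^{3/2})$ for some $a$. Then $w\ge\PD_{2r}w\ge(a-Cr^{1/2})x_N$ in $B_r^+$, whence $A(r)\le Cr^{3/2}$. Lemma \ref{l:pinch} therefore holds with $\eta\rho^{1+\beta}$ in place of $\eta\rho$. Proposition \ref{p:iof} follows with $\eps\rho^\beta$ in place of $\eps/2$ and with $\theta$ depending also on $\beta$, which is what the iteration requires.
\end{remark}

\end{document}
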